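# The bridges of all vertex-deleted subgraphs in linear time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiadis and Kosinas showed that one can count, in total linear time and for every non-cut vertex $v$ of a graph $G$, the edges $e$ such that $G-v-e$ is disconnected. We give a short, self-contained proof. In a bipolar orientation or its reverse, one side of such a cut has a single entry and a single exit. It is therefore an interval of the depth-first topological order, and two passes over an array account for all such intervals.

## 1. Introduction

Graphs have $n$ vertices and $m$ edges. Parallel edges are allowed and loops are ignored. Write $\mathrm{Br}(G)$ for the set of bridges of $G$.

**Theorem.** *An undirected graph $G$ can be preprocessed deterministically in $O(n+m)$ time so that, for any vertex $v$, the number $k=|\mathrm{Br}(G-v)|$ is available in $O(1)$ time and the set $\mathrm{Br}(G-v)$ can be listed in $O(1+k)$ time.*

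If $G-v$ is connected, then $G-v-e$ is disconnected exactly when $e\in\mathrm{Br}(G-v)$. If $G-v$ is disconnected, which can be read off from the components and cut vertices of $G$, then every edge qualifies. So the Theorem contains the main theorem of Georgiadis and Kosinas [5, Theorem 4.2] and their result on listing the cuts. It also covers cut vertices $v$. Their application to twinless strong articulation points is derived in Section 6.

### Previous proofs

I know of two earlier routes to linear time.

1. **Triconnected components.** The vertex–edge cuts of a 2-connected graph can be read from the cycles of its SPQR tree [5, Appendix A]; see also Heinrich, Heller, Schmidt and Streicher [7]. The work then lies in the triconnectivity algorithm of Hopcroft and Tarjan [8] and Gutwenger and Mutzel [6].

2. **Case analysis on a depth-first search tree.** The direct proof in [5] divides the cuts into five types, each with its own characterization and counting procedure. Besides low points it uses four tree parameters ($\mathit{high}$, $\mathit{high}_p$, $M$, $M_p$). These need two further algorithms, one of which relies on Gabow–Tarjan set union. Georgiadis, Giannis, Italiano and Kosinas [4] later streamlined this algorithm and compared it experimentally with the first route.

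### What is new

The time bound is known. The contribution is the proof, which replaces the classification of cuts by a symmetry. After the graph is oriented, all cuts that avoid one fixed edge have the same form, up to reversing the orientation (Lemma 1). That form satisfies one recurrence (Lemma 3), which one twelve-line procedure evaluates.

The proof uses no triconnected components, set-union structure, common ancestors or range minima. It assumes only textbook depth-first search (DFS): topological sorting, and the linear-time computation of low points, cut vertices and blocks [13]. The classical construction of a bipolar orientation is proved in the Appendix.

### Borrowed ideas

The regions below are a relaxation of *superbubbles* [11]. The main difference is that the exit of a region may also receive edges from elsewhere. Lemma 2 adapts the observation of Brankovic et al. [1] that superbubbles are intervals of the DFS topological order. Gärtner, Müller and Stadler [3] find superbubbles by a stack scan of that order. A link between two-edge cuts and single-entry single-exit regions of flow graphs appears in Johnson, Pearson and Pingali [10].

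## 2. Cuts are regions

In Sections 2–4, $G=(V,E)$ is 2-connected, with $n\ge3$. Fix an edge $e_0=st$.

A *bipolar orientation* is an acyclic orientation $D$ of $G$ in which $s$ is the only source and $t$ is the only sink. One can be found in linear time [2, 14]; see the Appendix. Its reverse $D^{\mathrm{rev}}$ is also bipolar, with the roles of $s$ and $t$ exchanged.

For every topological order of $D$ and every nonempty $X\subseteq V\setminus\{s,t\}$, we have the following.

> **(F)** The first vertex of $X$ has an incoming edge, and all its incoming edges come from vertices before $X$. The last vertex of $X$ has an outgoing edge, and all its outgoing edges go to vertices after $X$.

**Definition.** A nonempty set $X\subseteq V\setminus\{s,t\}$ is an *$(x,v)$-region* if every edge entering $X$ has head $x$ and every edge leaving $X$ has head $v$.

By (F), $x$ is then the first vertex of $X$, and $v$ comes after all of $X$. Put

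$$R(x)=\{v:\text{there is an }(x,v)\text{-region}\},$$

$$C_D(v)=\{e: e\text{ is the only edge into its head }x,\text{ and }v\in R(x)\}.$$

**Lemma 1.** *For every vertex $v$, the set $\mathrm{Br}(G-v)\setminus\{e_0\}$ is the disjoint union of $C_D(v)$ and $C_{D^{\mathrm{rev}}}(v)$.*

*Proof.* Fix a topological order of $D$. Let $e\in C_D(v)$, witnessed by a region $X$. Both ends of $e$ precede $v$, and $e$ is the only edge of $G-v$ with exactly one end in $X$. So $e\in\mathrm{Br}(G-v)$. Also $e\ne e_0$, because its head is not $t$. The same argument applies to $e\in C_{D^{\mathrm{rev}}}(v)$, except that both ends of $e$ now follow $v$. In particular, the two sets are disjoint.

Conversely, let $e\ne e_0$ be a bridge of the connected graph $G-v$. Since $e\ne e_0$, one of the two components of $G-v-e$ contains all of $\{s,t\}\setminus\{v\}$. Let $X$ be the vertex set of the other component. Every edge of $G$ with exactly one end in $X$ either is $e$ or has $v$ as its outer end.

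By (F), some edge $a$ enters the first vertex $x$ of $X$ from before $X$, and some edge $b$ leaves $X$ for a vertex after $X$. Their outer ends differ, so one of them is $e$ and the other has outer end $v$. Reversing $D$ and the order if necessary, we may assume that $a=e$ and that $v$ comes after $X$. Then all edges between $X$ and $v$ leave $X$. Hence $X$ is an $(x,v)$-region and $e$ is the only edge entering it. By (F), $e$ is the only edge into $x$. ∎

The edge $e_0$ is easy to handle: it is a bridge of $G-v$ exactly when $v$ is a cut vertex of $G-e_0$. It remains to compute the sets $C_D(v)$.

## 3. Regions are intervals

Run a DFS of $D$ from $s$, and name the vertices $1,\dots,n$ in order of decreasing finishing time. This is the usual topological order, with $s=1$ and $t=n$.

**Lemma 2.** *Every region is an interval of this order.*

*Proof.* Let $X$ be an $(x,v)$-region with last vertex $z$. Among the vertices of $X$, $z$ finishes first and $x$ finishes last. The vertex $v$ finishes before $z$.

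Just before $z$ finishes, the recursion stack is a directed path from $s$ to $z$ that avoids $v$. This path enters $X$ at $x$ and then stays in $X$. From that moment until $x$ finishes, the part of the stack from $x$ upward remains in $X$, because every edge leaving $X$ leads to the finished vertex $v$. So only vertices of $X$ finish between $z$ and $x$. ∎

For $2\le x<y\le n$, write $[x,y)=\{x,\dots,y-1\}$ and

$$N(x,y)=\{z\ge y: z\text{ has an in-neighbour in }[x,y)\}.$$

This set is nonempty by (F). For $y\ge 2$, let $\ell(y)$ be the smallest in-neighbour of $y$. For $2\le x\le n-1$, define

$$r(x)=\min\{y>x:\ell(y)<x\},\qquad f(x)=\min\{y>x:|N(x,y)|=1\},$$

and let $g(x)$ be the single element of $N(x,f(x))$. Both minima exist, because $\ell(n)=1$ and $N(x,n)=\{n\}$.

All edges entering $[x,y)$ have head $x$ exactly when $y\le r(x)$. So Lemma 2 gives

$$v\in R(x)\iff N(x,y)=\{v\}\ \text{ for some } y \text{ with } x<y\le r(x).\tag{1}$$

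**Lemma 3.** *For $2\le x\le n-1$, with $\sqcup$ denoting disjoint union,*

$$R(x)=\begin{cases}\varnothing&\text{if }f(x)>r(x),\\ \{g(x)\}&\text{if }f(x)=r(x),\\ \{g(x)\}\sqcup R(f(x))&\text{if }f(x)<r(x).\end{cases}$$

*Proof.* The first two lines are immediate from (1).

Suppose that $y=f(x)<r(x)$. Then $\ell(y)\ge x$, so $y\in N(x,y)$, and therefore $g(x)=y$. Thus no edge goes from $[x,y)$ to a vertex beyond $y$. For every $z>y$ it follows that $N(x,z)=N(y,z)$, and that $\ell(z)<x$ if and only if $\ell(z)<y$. The latter gives $r(x)=r(y)$. Now (1) yields $R(x)=\{y\}\cup R(y)$, and all elements of $R(y)$ exceed $y$. ∎

## 4. The algorithm

Let $\mathrm{top}(A)$ be the set of the two largest elements of a set $A$, or $A$ itself if $|A|=1$. All sets $W(\cdot)$ and $C(\cdot)$ start empty.

```
 1  for x = n−1 down to 2:
 2      y ← x+1
 3      while ℓ(y) ≥ x:  y ← r(y)
 4      r(x) ← y
 5      y ← x+1;  S ← top(the set of out-neighbours of x)
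 6      while |S| = 2:
 7          S ← top({z ∈ S : z ≥ f(y)} ∪ {g(y)});  y ← f(y)
 8      f(x) ← y;  g(x) ← the element of S

 9  for x = 2 to n−1:
10      if x has exactly one incoming edge e:  W(x) ← W(x) ∪ {e}
11      if f(x) ≤ r(x):  C(g(x)) ← C(g(x)) ∪ W(x)
12      if f(x) < r(x):  W(f(x)) ← W(f(x)) ∪ W(x)
```

**Lemma 4.** *The algorithm ends with $C(v)=C_D(v)$ for every $v$. It can be implemented in $O(n+m)$ time so that each $C(v)$ has its size stored and can be listed in $O(1+|C(v)|)$ time.*

*Proof.* For lines 1–8, assume inductively that $r,f,g$ are correct at $x+1,\dots,n-1$.

*Lines 2–4* maintain $y\le r(x)$. Indeed, if $\ell(y)\ge x$, then $y<r(x)$. Since $\ell(r(x))<x<y$, we get $r(y)\le r(x)$. The loop stops when $\ell(y)<x$, and then $y=r(x)$.

*Lines 5–8* maintain $y\le f(x)$ and $S=\mathrm{top}(N(x,y))$. Indeed, if $|S|=2$, then $y<f(x)$. The set $N(y,f(x))$ is a nonempty subset of the singleton $N(x,f(x))$, so $f(y)\le f(x)$. Moreover,

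$$N(x,f(y))=\{z\in N(x,y):z\ge f(y)\}\cup\{g(y)\}.$$

If an element of $N(x,y)\setminus S$ passes the test $z\ge f(y)$, then so do the two larger elements in $S$. Hence line 7 computes $\mathrm{top}(N(x,f(y)))$. The loop stops when $|N(x,y)|=1$, and then $y=f(x)$ and $S=\{g(x)\}$.

*Lines 9–12* unroll Lemma 3. An edge $e$ is inserted in line 10 exactly when it is the only edge into its head $x$. Line 12 passes it along the increasing sequence $x,f(x),f(f(x)),\dots$ for as long as the recurrence continues. Line 11 therefore adds it to $C(v)$ exactly once for each $v\in R(x)$, and for no other $v$. So $C(v)=C_D(v)$, and every union in lines 10–12 is disjoint.

*Time.* At the start of round $x$ of the first loop, view the sequence $x+1,f(x+1),f(f(x+1)),\dots,n$ as a stack with $x+1$ on top. Each execution of line 7 pops one entry, and line 8 pushes $x$. Each vertex is pushed once, so line 7 runs at most $n$ times in total. The same argument with $r$ in place of $f$ bounds line 3. Computing $\ell$, the in-degrees and the initial sets $S$ takes $O(n+m)$ time.

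To obtain only the counts, store the sizes of $W(\cdot)$ and $C(\cdot)$ and replace their unions by additions. To list the sets as well, represent a nonempty set by a binary tree whose leaves are its elements, with the size stored at the root. The union of two disjoint nonempty sets is a new root pointing to the two old roots, which are left unchanged. A union with the empty set returns the other operand. Each union takes $O(1)$ time, and a set of size $k\ge1$ is listed by traversing $2k-1$ nodes. ∎

## 5. Proof of the Theorem

If $G$ is 2-connected, run the algorithm on $D$ and on $D^{\mathrm{rev}}$, each with its own DFS numbering, and find the cut vertices of $G-e_0$. By Lemmas 1 and 4, at most two more disjoint unions per vertex give all the sets $\mathrm{Br}(G-v)$.

For a general graph, we claim that

$$\mathrm{Br}(G-v)=\{e\in\mathrm{Br}(G):e\text{ is not incident to }v\}\ \sqcup\ \bigsqcup_{B}\mathrm{Br}(B-v),\tag{2}$$

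where $B$ ranges over the blocks that contain $v$ and have at least three vertices.

To see this, let $e$ be an edge not incident to $v$, and let $B$ be its block. Every cycle through $e$ lies in $B$. If $v\notin B$, deleting $v$ destroys none of these cycles, so $e\in\mathrm{Br}(G-v)$ if and only if $e\in\mathrm{Br}(G)$. If $v\in B$, then $B$ has at least three vertices, so $e\notin\mathrm{Br}(G)$. In that case $e\in\mathrm{Br}(G-v)$ if and only if $e\in\mathrm{Br}(B-v)$. This proves (2).

The blocks are found in linear time and have total size $O(n+m)$. So the unions over $B$ in (2) can be built for all $v$ in linear time.

The first set in (2) is counted by subtracting the number of bridges at $v$ from $|\mathrm{Br}(G)|$. To list it, root a spanning forest and keep the bridges in one list, grouped by their parent end. A query skips the group of $v$ in one step, and also skips the edge from $v$ to its parent if that edge is in the list. ∎

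## 6. Twinless strong articulation points

A digraph is *twinless strongly connected* if it has a strongly connected spanning subgraph with no two antiparallel edges. The maximal twinless strongly connected subgraphs of a digraph are its *TSCCs*. A vertex is a *twinless strong articulation point* if deleting it increases the number of TSCCs. It is a *strong articulation point* if deleting it increases the number of strongly connected components.

As in [5], the application uses two published results. Neither was used above.

- The TSCCs of a strongly connected digraph have the same vertex sets as the 2-edge-connected components of its underlying simple undirected graph (Raghavan [12]).
- All strong articulation points of a digraph can be found in linear time (Italiano, Laura and Santaroni [9]).

**Corollary** ([5]). *Let $H$ be a twinless strongly connected digraph with more than one vertex. In linear time one can find all its twinless strong articulation points, together with the number of TSCCs of $H-v$ for every $v$ that is not a strong articulation point.*

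*Proof.* Let $G$ be the underlying simple graph of $H$. If $v$ is a strong articulation point, then $H-v$ has at least two TSCCs. Otherwise $H-v$ is strongly connected, and by [12] it has exactly $1+|\mathrm{Br}(G-v)|$ TSCCs. Apply [9] and the Theorem. ∎

## Appendix: bipolar orientations

This is Tarjan's construction [14], included for completeness.

Let $G$ be 2-connected, and run a DFS from $s$ that begins with the edge $st$. Then $t$ is the only child of $s$. For $v\ne s,t$, let $p(v)$ be the parent of $v$, and let $\mathrm{low}(v)$ be the ancestor of $v$ nearest the root that has a neighbour in the subtree of $v$. Since $p(v)$ is not a cut vertex, $\mathrm{low}(v)$ is a proper ancestor of $p(v)$.

Start with the doubly linked list $(s,t)$. Insert the other vertices in preorder, placing $v$ immediately next to $p(v)$ on the side facing $\mathrm{low}(v)$. Then $v$ lies between $p(v)$ and $\mathrm{low}(v)$, so $s$ and $t$ remain the ends of the list.

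Each $v\ne s,t$ has the neighbour $p(v)$ on one side. It also has a neighbour on the other side: either it is adjacent to $\mathrm{low}(v)$, or it has a child $c$ with $\mathrm{low}(c)=\mathrm{low}(v)$, and this child lies between $v$ and $\mathrm{low}(v)$. Directing all edges from left to right therefore gives a bipolar orientation.

To choose the side in constant time, store at each vertex the side on which its latest child was inserted, counting $t$ as inserted to the right of $s$. When $v$ is inserted, the latest child $c$ of $a=\mathrm{low}(v)$ is $p(v)$ or an ancestor of $p(v)$. Every vertex is inserted next to its parent, so all descendants of $c$ lie on the same side of $a$ as $c$. The bit stored at $a$ thus gives the relative order of $a$ and $p(v)$. ∎
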